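# A short proof of group strategyproofness for matroid-rank valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barman and Verma proved that the prioritized egalitarian mechanism is group strategyproof for matroid-rank valuations. We give a one-page proof that uses only the definition of the mechanism and the independence axioms of a matroid. It consists of one extremal lemma, applied once to the true valuations and once to the reported ones. The same proof gives the weighted generalization of Suksompong and Teh. Separately, we give a short proof of Barman and Verma's companion impossibility theorem for maximin shares, and remove its efficiency and symmetry hypotheses.

## 1. Introduction

### Setting

There are agents $1,\dots,n$ and a set of $m$ goods. Each valuation $v_i$ is the rank function of a matroid on the goods, so $v_i(S)$ is the size of a largest independent subset of $S$. In particular $v_i(S)\le |S|$, with equality exactly when $S$ is independent. Subsets of independent sets are independent, and the augmentation axiom reads:

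> **(Aug)** If $I$ is independent for $v_i$ and $v_i(S)>|I|$, then $I+g$ is independent for some $g\in S\setminus I$.

An *allocation* $A=(A_1,\dots,A_n)$ is a tuple of disjoint sets of goods. Goods may remain unallocated. It is *non-wasteful* for the profile $v=(v_1,\dots,v_n)$ if $v_i(A_i)=|A_i|$ for all $i$. It is *Lorenz dominating* if, for every $r$, it maximizes the sum of the $r$ smallest utilities over all allocations.

The *prioritized egalitarian* mechanism PE of Babaioff, Ezra and Feige [1] returns a non-wasteful Lorenz dominating allocation. Among these it picks one whose vector $(|A_1|,\dots,|A_n|)$ is lexicographically largest, breaking remaining ties arbitrarily. Such allocations exist by [1], so PE is well defined. A report that is not a matroid rank function is replaced by the zero function. We may therefore assume that all reports are rank functions.

The main theorem of Barman and Verma [3] is the following.

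**Theorem 1.** *PE is group strategyproof. That is, let $v,v'$ be profiles that agree outside a nonempty set $C$ of agents, and let $A=\mathrm{PE}(v)$ and $X=\mathrm{PE}(v')$. Then $v_i(X_i)\le v_i(A_i)$ for some $i\in C$.*

### Previous proofs

Babaioff, Ezra and Feige [1] proved the case $|C|=1$. Halpern, Procaccia, Psomas and Shah [5] proved the case of binary additive valuations by comparing reachability in two directed graphs.

The proof of the full theorem in [3] uses:

- exchange graphs and the shortest-path augmentation lemma;
- the strong basis exchange theorem, and two results on extending exchange matchings;
- an inductive construction of a path along which two allocations can be augmented in opposite directions;
- the equivalence of Lorenz domination and Nash optimality;
- a final analysis of four cases.

Suksompong and Teh [7] extended the theorem to weighted welfarist rules. They follow the approach of [3] and import its two-sided path lemma. I know of no other proof of the full theorem.

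### What is new

Section 2 is a complete proof of Theorem 1 that uses none of the tools listed above. The new point is that no two-sided exchange is needed, and no path has to be carried from the true matroids to the reported ones. It suffices to know one fact about a single profile: if an allocation benefits some agent relative to PE, then it hurts an agent with a stronger claim. Applying this fact at $v$ and then at $v'$ leads from any beneficiary of a manipulation to a beneficiary with a stronger claim, which is impossible.

Several ingredients have precedents. Moving goods so as to increase the overlap with a target allocation is a standard argument; see [8], and the similar exchange lemmas in [1, 4]. Our lemma is an extremal form of that argument, and we prove it in full. Encoding priorities by perturbing utilities comes from [1]. Choosing an extremal manipulator and using optimality at both profiles also occur in [3, 5].

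Sections 3 and 4 are not needed for Theorem 1. Section 3 shows that the same proof gives the group strategyproofness theorem of [7]. Section 4 simplifies and strengthens the impossibility theorem of [3].

## 2. Proof of Theorem 1

Put
$$p_i(t)=nt+i.$$
Thus $p_k(s)<p_j(t)$ means that $s<t$, or that $s=t$ and $k<j$. The smaller $p_i(t)$ is, the stronger the claim of agent $i$ to another good when she holds $t$ goods.

Fix a profile $v$. Call a vector *feasible* if it is the vector of bundle sizes of an allocation that is non-wasteful for $v$. Let $a$ be the size vector of $A=\mathrm{PE}(v)$, and let $e_i$ be the $i$-th unit vector. We need two immediate consequences of the definition of PE.

> **(L1)** The vector $a+e_j$ is not feasible for any $j$.
>
> **(L2)** If $k\ne j$ and $a+e_j-e_k$ is feasible, then $p_k(a_k-1)<p_j(a_j)$.

Property (L1) holds because $A$ maximizes total utility. For (L2), let $r$ be the number of entries of $a$ that are at most $a_j$. If $a_k-1>a_j$, passing to $a+e_j-e_k$ raises the sum of the $r$ smallest entries, contrary to Lorenz domination. If $a_k-1=a_j$, it swaps entries $j$ and $k$, so the tie-breaking rule forces $k<j$.

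**Lemma 2.** *Let $B$ be any allocation, possibly wasteful, and suppose that $v_j(B_j)>a_j$. Then some agent $k$ satisfies*
$$v_k(B_k)<a_k\qquad\text{and}\qquad p_k(a_k-1)<p_j(a_j).$$

*Proof.* Consider the pairs $(Z,k)$ in which $k$ is an agent and $Z$ is a non-wasteful allocation with size vector $a+e_j-e_k$. One such pair is $(A,j)$. Choose a pair that maximizes $\sum_i|Z_i\cap B_i|$.

Suppose that $v_k(B_k)>|Z_k|$. By (Aug), $Z_k+g$ is independent for some $g\in B_k\setminus Z_k$. The good $g$ lies in some bundle $Z_\ell$, since otherwise giving it to $k$ would contradict (L1). Moving $g$ from $\ell$ to $k$ produces a pair $(Z',\ell)$. Its sum is larger, because $g\in B_k$ and hence $g\notin B_\ell$. This contradicts the choice of $(Z,k)$.

So $v_k(B_k)\le|Z_k|$. Since $v_j(B_j)>a_j$, this rules out $k=j$. Therefore $v_k(B_k)\le |Z_k|=a_k-1$, and (L2) gives the second inequality. ∎

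*Proof of Theorem 1.* Let $a$ and $x$ be the size vectors of $A$ and $X$, and let
$$W=\{i: v_i(X_i)>a_i\}$$
be the set of agents who gain. Suppose for a contradiction that $C\subseteq W$. Then $W$ is nonempty, and every $i\notin W$ has $v'_i=v_i$. By non-wastefulness,
$$v_i(X_i)=x_i\quad\text{and}\quad v'_i(A_i)=a_i\qquad\text{for all } i\notin W. \tag{1}$$
Choose $j\in W$ with $p_j(a_j)$ smallest.

Apply Lemma 2 at the profile $v$, to the allocation $X$ and the agent $j$. It gives an agent $k$ with
$$v_k(X_k)<a_k\qquad\text{and}\qquad p_k(a_k-1)<p_j(a_j).$$
Then $k\notin W$, so (1) gives $x_k<a_k=v'_k(A_k)$.

We can therefore apply Lemma 2 at the profile $v'$, to the allocation $A$ and the agent $k$. It gives an agent $\ell$ with
$$v'_\ell(A_\ell)<x_\ell\qquad\text{and}\qquad p_\ell(x_\ell-1)<p_k(x_k).$$
We have $\ell\in W$: otherwise (1) would turn the first inequality into $a_\ell<v_\ell(X_\ell)$, which says that $\ell\in W$. Hence $a_\ell<v_\ell(X_\ell)\le x_\ell$, and
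$$p_\ell(a_\ell)\le p_\ell(x_\ell-1)<p_k(x_k)\le p_k(a_k-1)<p_j(a_j).$$
This contradicts the choice of $j$. ∎

## 3. What the same proof gives

**Existence is not used.** The existence of Lorenz dominating allocations serves only to make PE well defined. One could instead define the mechanism using leximin allocations, which exist by finiteness, with the same tie-breaking. Properties (L1) and (L2) are then just as immediate.

**Efficiency and fairness.** PE is Pareto efficient because it maximizes total utility. It is also envy-free up to one good, as shown in [1]. Indeed, suppose $v_j(A_k-g)>a_j$ for some $g\in A_k$. Then $a_k-1>a_j$, and (Aug) makes $a+e_j-e_k$ feasible, contrary to (L2).

**Other priorities.** Once (L1) and (L2) were established, we used only that each $p_i$ is nondecreasing. So we have proved the following.

**Theorem 3.** *Fix nondecreasing maps $p_1,\dots,p_n$ from the nonnegative integers to a totally ordered set. If a mechanism's output at every matroid-rank profile is non-wasteful and satisfies (L1) and (L2), then the mechanism is group strategyproof.*

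This contains the group strategyproofness theorem of Suksompong and Teh [7]. Their rule is given by weights $w_i>0$ and a strictly increasing concave function $f:\mathbb Z_{\ge0}\to[-\infty,\infty)$. It returns a non-wasteful allocation maximizing $\sum_i w_if(v_i(A_i))$, with ties broken lexicographically by the utility vector. If the maximum is $-\infty$, it first maximizes the number of agents with positive utility, preferring lower indices, and then maximizes the sum over those agents.

To apply Theorem 3, take the lexicographically ordered pairs
$$p_i(t)=\bigl(-w_i\,(f(t+1)-f(t)),\ i\bigr).$$
They are nondecreasing in $t$ by concavity, and (L1) holds because $f$ is strictly increasing. If (L2) fails, then some feasible vector $a+e_j-e_k$ has $p_j(a_j)<p_k(a_k-1)$. There are two cases.

- If $f(a_j)$ is finite, then so is $f(a_k-1)$. The transfer raises the sum of the finite terms, or it preserves that sum and $j<k$.
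- If $f(a_j)=-\infty$, then $a_j=0$. When $a_k\ge2$, the transfer increases the number of agents with positive utility. When $a_k=1$, we have $j<k$, and the transfer replaces $k$ by $j$ among those agents.

In each case the rule prefers $a+e_j-e_k$ to $a$, a contradiction.

## 4. The impossibility theorem for maximin shares

The *maximin share* of agent $i$ is the maximum of $\min_t v_i(Y_t)$ over all partitions $(Y_1,\dots,Y_n)$ of the goods. As in [3], mechanisms are deterministic. A mechanism is:

- *maximin fair* if it always gives every agent at least her maximin share;
- *truthful* if no single agent can gain by misreporting;
- *index-oblivious* if relabelling the goods in all valuations by one permutation leaves every agent's utility unchanged.

Barman and Verma proved that maximin fair allocations exist for matroid-rank valuations, and asked whether they can be found truthfully [2]. In [3] they showed that no mechanism is truthful, index-oblivious, Pareto efficient and maximin fair. Their proof uses two agents, six goods, and a characterization of truthful mechanisms.

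Part (a) below implies their theorem. It needs neither efficiency nor the characterization, and for two agents it uses four goods. Part (b) also removes index-obliviousness, and so answers the question of [2] for deterministic mechanisms. To my knowledge both strengthenings are new.

**Theorem 4.** *Let $n\ge2$, and consider matroid-rank valuations on $m$ goods.*

*(a) If $m\ge n^2$, no mechanism is truthful, index-oblivious and maximin fair.*

*(b) If $m$ is sufficiently large in terms of $n$, no mechanism is truthful and maximin fair.*

Fix a truthful, maximin fair mechanism. For a set $S$ of goods, let $u_S$ be the rank function $u_S(R)=|R\cap S|$. A *transversal* of disjoint sets $P_1,\dots,P_q$ consists of exactly one good from each.

**Lemma 5.** *Fix an agent, the reports of all other agents, and disjoint sets $P_1,\dots,P_q$ of $n$ goods each. There is a transversal $S$ such that the agent receives all of $S$ when she reports $u_S$.*

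*Proof.* Let $w(R)$ be the number of sets $P_t$ that meet $R$. This is the rank function of a partition matroid. Its maximin share is $q$, since there are $n$ disjoint transversals. So when the agent reports $w$, her bundle contains a transversal $S$. If her true valuation is $u_S$, reporting $w$ gives her utility $q$. By truthfulness, so does reporting $u_S$. ∎

For a given $q$, a *conflict* is an ordered pair $(S,T)$ of sets of $q$ goods with $|S\cap T|=1$. Run the mechanism on the profile $(u_S,u_T,0,\dots,0)$. Agent 1 *wins* the conflict if she receives all of $S$, and agent 2 wins it if she receives all of $T$. They cannot both win.

*Proof of Theorem 4(a).* Take $q=n$ and disjoint sets $P_1,\dots,P_n$ of $n$ goods each. By Lemma 5, agent 1 wins some conflict $(S,P_1)$, and agent 2 wins some conflict $(P_1,T)$. Any two conflicts differ by a permutation of the goods. By index-obliviousness, both agents therefore win every conflict, a contradiction. ∎

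For (b) we use Ramsey's theorem [6]: given $s,c,h$, if $m$ is large enough, then every colouring of the $s$-subsets of an $m$-set with $c$ colours is constant on the $s$-subsets of some $h$-set.

*Proof of Theorem 4(b).* Take $q=2n-1$ and order the goods. The *pattern* of a conflict $(S,T)$ records, for the $2q-1$ goods of $S\cup T$ in increasing order, whether each lies in $S$ only, in $T$ only, or in both. Each set of $2q-1$ goods is the union of exactly one conflict of each pattern. Colour the set by listing the winner (agent 1, agent 2 or nobody) for each pattern.

The number of colours depends only on $n$. So for large $m$, Ramsey's theorem gives a set $H$ of $n(2q-1)$ goods within which the winner of a conflict depends only on its pattern. Split $H$ into $2q-1$ consecutive blocks of $n$ goods, and let $Q$ consist of one good from each block.

Fix $T\subseteq Q$ with $|T|=q$. There are $q$ conflicts with union $Q$ and second set $T$, namely $(S_b,T)$ with $S_b=(Q\setminus T)+b$ for $b\in T$. Suppose that agent 1 fails to win $n$ of them. Let $P_1$ consist of the corresponding $n$ goods $b$, and let $P_2,\dots,P_q$ be the blocks that meet $Q\setminus T$. These blocks are disjoint from $T$.

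By Lemma 5, agent 1 wins a conflict $(S,T)$ in which $S$ is a transversal of $P_1,\dots,P_q$. Let $b$ be the good in $S\cap P_1$. Then $(S,T)$ has the same pattern as $(S_b,T)$, because the two differ only by replacing goods within their blocks. So agent 1 wins $(S_b,T)$, contrary to $b\in P_1$.

Thus, for each $T$, agent 1 wins at least $n$ of these $2n-1$ conflicts. She therefore wins more than half of all conflicts with union $Q$. By the same argument, so does agent 2. Some conflict is then won by both, a contradiction. ∎
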